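\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\D{\mathrm{D}}
\def\Id{\mathrm{Id}}
\def\ol{\mathcal{D}}
\def\K{\mathcal{K}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Metrics with parallel Weyl tensor]{Metrics with parallel Weyl tensor on tori and torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tori of all dimensions $n\ge5$ are shown to carry metrics with parallel Weyl tensor that are neither conformally flat nor locally symmetric, and the possible signatures are determined. In the same dimensions, every such metric of rank two occurs locally on a compact manifold, so that compact examples need not be Ricci-recurrent.
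\end{abstract}

\maketitle

\section{Introduction}\label{intro}
We are concerned with the existence of compact manifolds $(M,g)$ such that
\begin{equation}\label{ecs}
\begin{array}{l}
g\text{ is a pseudo-Riemannian metric with parallel Weyl tensor, }\dim M=n\ge4,\\
\text{and }g\text{ is neither conformally flat nor locally symmetric.}
\end{array}
\end{equation}
Manifolds with (\ref{ecs}), compact or not, are called {\it ECS manifolds}. Roter \cite{roter} constructed noncompact ones, and Derdzinski and Roter \cite{dr-77} showed that ECS metrics are always indefinite. Olszak \cite{olszak} found in every ECS manifold a null parallel distribution of dimension $1$ or $2$, this dimension being known as the {\it rank}. Derdzinski and Roter \cite{dr-tohoku,dr-local} determined the local structure. ECS metrics of rank one are plane waves. Those of rank two arise from Riemann extensions of projectively flat connections on surfaces and, in general, are not Ricci-recurrent. The same authors found the first compact examples, in dimensions $n=5,8,11,\dots$ \cite{dr-compact}. Derdzinski and Terek obtained compact examples of rank one for all $n\ge5$ and all indefinite signatures \cite{dt-new}, and later, for odd $n\ge5$, compact examples of rank two, which are locally homogeneous and geodesically incomplete \cite{dt-homog}. Restrictions on compact ECS manifolds appear in \cite{dr-global,dt-topology,dt-metric}.

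All the compact examples just listed are quotients of plane waves, and fibre nontrivially over the circle. They leave two questions open (cf.\ \cite{dr-compact} and the survey \cite{d-survey}), which to our knowledge have not been answered since:
\begin{enumerate}
\item[(I)] Does any torus admit an ECS metric?
\item[(II)] Is every compact ECS manifold Ricci-recurrent?
\end{enumerate}

Our approach has a parallel in Derdzinski's paper \cite{d-skew}. There a connection with skew-symmetric Ricci tensor on a surface is written as $\D-\xi\otimes\Id$, with a flat connection $\D$ and a $1$-form $\xi$ that may be prescribed freely. In the proof of \cite[Theorem 9.1]{d-skew}, $\xi$ is a multiple of the recurrence form of the Ricci tensor. Here the relevant recurrence form is that of the Weyl tensor. We first build a metric on a torus bundle over $S^1$ or $T^2$ which projects onto a flat connection $\D$ and has a Weyl tensor that is merely recurrent. The recurrence form is then absorbed by modifying $\D$ with a $1$-form. On the total space this modification is a conformal change, of a kind already used locally in \cite{dr-tohoku}.

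Sections~\ref{tori} and~\ref{lore} settle (I): for $n\ge5$, the torus $T^n$ carries an ECS metric with $p$ pluses and $q$ minuses if and only if $p,q\ge2$ (Corollary~\ref{iff}).

In Section~\ref{nilm} we answer (II) in the negative, by constructing geodesically complete compact ECS manifolds of rank two in all dimensions $n\ge5$ and all signatures compatible with rank two (Theorem~\ref{nil}). Section~\ref{univ} shows that compactness imposes no local restriction at all: every point of any rank-two ECS manifold of dimension $n\ge5$ has a neighborhood isometric to an open subset of one of our examples (Theorem~\ref{all}).

Section~\ref{homo} adds compact locally homogeneous ECS manifolds, not Ricci-recurrent, in all dimensions divisible by $6$.

Our constructions require that $n\ge5$, and we claim no existence result in dimension four.

\section{Preliminaries}\label{prel}
Manifolds are connected, and all objects are of class $C^\infty$. Repeated indices are summed over unless stated otherwise. For $1$-forms we write $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. We use the curvature sign of \cite{d-skew}:
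\[
R(u,v)w=\nabla_v\nabla_uw-\nabla_u\nabla_vw+\nabla_{[u,v]}w .
\]
The Ricci tensor $\rho(u,w)$ is the trace of $v\mapsto R(u,v)w$. For a metric $g$, we treat $R$ and the Weyl tensor $W$ as four-times covariant tensors, with $R(u,v,w,w')=g(R(u,v)w,w')$. If $\nabla W=0$, local symmetry amounts to $\nabla\rho=0$. A metric is {\it Ricci-recurrent\/} if $\rho$ and $\nabla_u\rho$ are linearly dependent for every tangent vector $u$.

The {\it Olszak distribution\/} $\ol$ of an ECS manifold consists of the vectors $u$ with
\begin{equation}\label{ols}
g(u,\,\cdot\,)\wedge W(v,v',\,\cdot\,,\,\cdot\,)=0\quad\text{for all }v,v'.
\end{equation}
It is null and parallel, and its dimension, $1$ or $2$, is the rank \cite{olszak,dr-local}. Rank two thus requires at least two pluses and two minuses in the signature.

Let $g=f^{-2}h$ for a metric $h$ and a function $f>0$, and let $\xi=d\log f$. Then, with all operations on the right-hand sides referring to $h$,
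\begin{equation}\label{cnf}
\begin{array}{rl}
\mathrm{a)}&\nabla^g_uv=\nabla_uv-\xi(u)v-\xi(v)u+h(u,v)\,\mathrm{grad}\log f,\\[2pt]
\mathrm{b)}&W^g=f^{-2}W^h,\\[2pt]
\mathrm{c)}&\rho^g=\rho^h+(n-2)f^{-1}\nabla df+[f^{-1}\Delta f-(n-1)\,h^{-1}(\xi,\xi)]\,h,
\end{array}
\end{equation}
where $\Delta=\mathrm{tr}\,\nabla d$. See \cite[Theorem 1.159]{besse}.

The symbol $V$ always denotes a pseudo-Euclidean vector space, $\la\,,\ra$ its inner product, and $\gamma=\la dv,dv\ra$ its constant metric.

\section{Flat connections modified by $1$-forms}\label{flat}
Let $\D$ be the standard flat connection on a connected open subset $U$ of $\R$ or $\R^2$, with coordinates $y^j$. For a function $f>0$ on $U$ we set
\begin{equation}\label{nbf}
\nabla^f_uv=\D_uv-\xi(u)v-\xi(v)u,\qquad\text{where }\xi=d\log f .
\end{equation}
This is the torsionfree connection with the same geodesics as the connection $\D-2\xi\otimes\Id$ of \cite{d-skew}, and the two coincide in dimension one. Its geodesic equation $\ddot y=2\xi(\dot y)\dot y$ states that
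\begin{equation}\label{geo}
f^{-2}\dot y\quad\text{is constant.}
\end{equation}

A torsionfree connection on a surface is called {\it projectively flat\/} if, in suitable local coordinates, it has the form (\ref{nbf}) with some $1$-form $\xi$, not necessarily closed. This is the classical meaning of the term, different from that in \cite[Section 3]{d-skew}.

\begin{lem}\label{srf}
Let $U\subset\R^2$.
\begin{enumerate}
\item[(i)] The area form $\omega=f^{-3}dy^1\wedge dy^2$ is $\nabla^f$-parallel.
\item[(ii)] The Ricci tensor of $\nabla^f$ is $\rho^f=f^{-1}\D df$, and $\,2\nabla^f\rho^f=f^{-2}\D\D d(f^2)$.
\item[(iii)] Every projectively flat torsionfree surface connection with a parallel area form is, locally, of the form $\nabla^f$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $\xi$, the connection (\ref{nbf}) has $\Gamma^k_{ij}=-\xi_i\delta^k_j-\xi_j\delta^k_i$, and so $\Gamma^k_{ik}=-3\xi_i$. Hence $f^{-3}dy^1\wedge dy^2$ is parallel precisely when $\xi=d\log f$, which gives (i) and (iii). Next,
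\[
\rho^f_{ij}=\partial_k\Gamma^k_{ij}-\partial_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}
=(-2+3)\partial_i\xi_j+(6-5)\xi_i\xi_j=f_{ij}/f,
\]
subscripts of $f$ denoting partial derivatives. The components of $\nabla^f\rho^f$ are therefore
\[
\partial_k\rho^f_{ij}+2\xi_k\rho^f_{ij}+\xi_i\rho^f_{kj}+\xi_j\rho^f_{ik}
=f^{-2}(ff_{ijk}+f_if_{jk}+f_jf_{ik}+f_kf_{ij}),
\]
and the expression in parentheses equals $(f^2)_{ijk}/2$.
\end{proof}

\section{Plane waves}\label{wave}
Both lemmas of this section are known, cf.\ \cite{roter,dr-compact}. Let $\dim V=n-2\ge2$, with linear coordinates $v^a$. Given a function $\kappa(t,v)$, consider the metric
\begin{equation}\label{ppw}
g=2\,dt\,ds+\gamma+\kappa\,dt^2\qquad\text{on }\R^2\times V .
\end{equation}
We set $\Omega^a=dt\wedge dv^a$ and $P_{ab}=\partial_a\partial_b\kappa/2$. We also view $P$ as a self-adjoint endomorphism of $V$, with the traceless part $P^\circ$.

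\begin{lem}\label{rot}
For the metric {\rm(\ref{ppw})}, the forms $dt$ and $\Omega^a$ are parallel, and
\begin{equation}\label{rpw}
R=-P_{ab}\,\Omega^a\otimes\Omega^b,\qquad\rho=-(\mathrm{tr}\,P)\,dt^2,\qquad W=-P^\circ_{ab}\,\Omega^a\otimes\Omega^b .
\end{equation}
Suppose, in addition, that
\begin{equation}\label{kap}
\kappa=\la P(t)v,v\ra,\qquad P(t)=\phi(t)\,\Id+A,
\end{equation}
where $A\ne0$ is constant, self-adjoint and traceless, and $\phi$ is nonconstant. Then $g$ is a geodesically complete, Ricci-recurrent ECS metric, of rank one if $\mathrm{rank}\,A\ge2$. Along every geodesic, $\ddot t=0$ and $\ddot v=\dot t^{\,2}Pv$.
\end{lem}

\begin{proof}
The only covariant derivatives of coordinate fields that may be nonzero are
\[
2\nabla_{\partial_t}\partial_t=(\partial_t\kappa)\,\partial_s-\mathrm{grad}_V\kappa,\qquad
2\nabla_{\partial_t}\partial_a=2\nabla_{\partial_a}\partial_t=(\partial_a\kappa)\,\partial_s .
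\]
Thus $\nabla dt=0$ and $\nabla dv^a$ is a multiple of $dt\otimes dt$, so that $\nabla\Omega^a=0$. Moreover, $R(\partial_t,\partial_a)\partial_t=-P\partial_a$, while $R(\partial_a,\partial_b)$ and $R(\partial_s,\,\cdot\,)$ vanish. This gives $R$ and $\rho$. The formula for $W$ follows, since the Kulkarni--Nomizu product of $g$ and $dt^2$ is $\gamma_{ab}\,\Omega^a\otimes\Omega^b$.

Under (\ref{kap}), $W$ is parallel and nonzero, and $\nabla\rho=(2-n)\,d\phi\otimes dt^2\ne0$. The equations for $t$ and $v$ along geodesics are as stated. They are linear, and $s$ is then found by integration, which proves completeness. If $\mathrm{rank}\,A\ge2$, condition (\ref{ols}) makes $g(u,\,\cdot\,)$ a multiple of $dt$.
\end{proof}

\begin{lem}\label{ros}
Let $\kappa=\la P(t)v,v\ra$, and let $E(t)$ be invertible endomorphisms of $V$ such that $\ddot E=PE$ and $\dot EE^{-1}$ is self-adjoint. The substitution $v=Ex$, $s=z-\la\dot Ex,Ex\ra/2$ turns {\rm(\ref{ppw})} into $\,2\,dt\,dz+\la E\,dx,E\,dx\ra$.
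\end{lem}

\begin{proof}
We have $\gamma=\la E\,dx,E\,dx\ra+2\la\dot Ex,E\,dx\ra\,dt+\la\dot Ex,\dot Ex\ra\,dt^2$. By self-adjointness,
$d\la\dot Ex,Ex\ra=2\la\dot Ex,E\,dx\ra+[\kappa+\la\dot Ex,\dot Ex\ra]\,dt$.
Inserting both formulae in (\ref{ppw}) gives the assertion.
\end{proof}

\section{The case of tori}\label{tori}
In view of Lemma~\ref{ros}, an ECS metric on a torus will result from any {\it periodic\/} solution $E$, with $P$ as in (\ref{kap}). We let $E$ rotate a plane of signature $(1,1)$. Multiplications by complex numbers are self-adjoint for the inner product $\mathrm{Re}\,\zeta\zeta'$ in $\C$, so that $E$ can oscillate without becoming singular.

\begin{thm}\label{tor}
Let $V_0$ be a pseudo-Euclidean space of dimension $n-4\ge1$, with the metric $\gamma_0$. Let $a>0$ be a $2\pi$-periodic function of $y\in\R$ such that $a+a''>0$ and $a^3(a+a'')$ is nonconstant, for instance, $a=10+\cos2y$. Then
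\begin{equation}\label{gto}
g=(1+a''/a)^{1/2}\,[\,2\,dy\,dz+\mathrm{Re}\,(e^{2iy}d\zeta^2)+a^2\gamma_0\,]
\end{equation}
is a geodesically complete ECS metric of rank one on $\R^2\times\C\times V_0$, which descends to the torus $T^n$.
\end{thm}

\begin{proof}
The coefficients of $g$ are periodic functions of $y$ alone, so $g$ descends to $T^n$. Set $f=(1+a''/a)^{-1/4}$, and let $t$, with $dt=f^{-2}dy$, be an affine parameter of $\nabla^f$. It ranges over $\R$, and $2\pi$-periodic functions of $y$ are periodic in $t$. Writing a dot for $d/dt=f^2d/dy$, we have, for every nowhere-zero complex function $u$ of $y$,
\begin{equation}\label{lio}
(u/f)\,\ddot{}\,=f^2(fu''-uf'')=f^4(u''/u-f''/f)\,(u/f).
\end{equation}

Let $V=\C\oplus V_0$ be the orthogonal sum, with $\la\zeta,\zeta'\ra=\mathrm{Re}\,\zeta\zeta'$ in $\C$. Let $E(t)$ act in $\C$ as multiplication by $e^{iy}/f$, and in $V_0$ as multiplication by $a/f$. Then $E$ is invertible, $\dot EE^{-1}$ is self-adjoint, and $g=2\,dt\,dz+\la E\,dx,E\,dx\ra$. As $f^4(1+a''/a)=1$, formula (\ref{lio}) yields $\ddot E=PE$ with
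\[
P=\phi_0\,\Id+\Pi,\qquad\phi_0=-f^4(1+f''/f),
\]
where $\Pi$ is the orthogonal projection onto $V_0$. The traceless part $A$ of $\Pi$ is constant. It is also invertible, since its eigenvalues are $2/(n-2)$ and $(4-n)/(n-2)$.

Suppose that $\phi_0$ is constant. The positive periodic function $b=a/f$ satisfies $\ddot b=(\phi_0+1)b$. Integrating over a period we get $\phi_0=-1$, and so $b$ is constant. This is impossible, as $b^4=a^3(a+a'')$. Thus $P$ has the form (\ref{kap}), and Lemmas~\ref{rot} and~\ref{ros} complete the proof.
\end{proof}

\begin{rem}
By (\ref{rpw}) and Lemma~\ref{ros}, the metric in square brackets in (\ref{gto}) has a recurrent Weyl tensor, with the recurrence form $d\log(1+a''/a)$. The $1$-form $\xi=d\log f$ used above is $-1/4$ times this form.
\end{rem}

\section{The Lorentzian signature}\label{lore}
We need two results from the literature.
\begin{enumerate}
\item[(A)] Every Lorentzian ECS manifold is locally isometric to an open subset of a manifold (\ref{ppw}), with $\kappa=\la(\phi(t)\Id+A)v,v\ra$ for some function $\phi$ and some traceless self-adjoint $A\ne0$. In these coordinates $\partial_s$ spans $\ol$ \cite{dr-local}.
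\item[(B)] Let a compact Lorentzian manifold have a parallel null vector field $u\ne0$ with $R(v,v')=0$ for all $v,v'$ orthogonal to $u$. Then its universal covering is isometric to (\ref{ppw}), for a Euclidean space $V$ and some function $\kappa(t,v)$, with $u$ corresponding to $\partial_s$ (Leistner and Schliebner \cite{ls}).
\end{enumerate}
The use, below, of a Lagrangian space of solutions and of the Riccati equation follows \cite{dr-compact,dt-new}. The last step is a Sturm--Picone comparison.

\begin{thm}\label{lor}
The fundamental group of a compact Lorentzian ECS manifold is never Abelian.
\end{thm}

\begin{proof}
Suppose that $(M,g)$ is a counterexample. Changing the sign of $g$ if necessary, we may assume that the signature has just one minus.

For $u\in\ol\smallsetminus\{0\}$ and any $u'$ with $g(u,u')=1$, it follows from (A) and (\ref{rpw}) that $W(u',\,\cdot\,,u',\,\cdot\,)$ induces a nonzero form on the Euclidean space $\ol^\perp\!/\ol$, independent of $u'$. Replacing $u$ by $cu$ multiplies this form by $c^{-2}$. Requiring it to have norm $1$ therefore singles out a parallel section $\pm u$ of $\ol$. Passing to a two-fold covering if needed, we may apply (B).

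Thus $M=(\R^2\times V)/\Gamma$, with the metric (\ref{ppw}) and an Abelian group $\Gamma$ of isometries preserving $\partial_s$. By (\ref{rpw}), $P=\phi\,\Id+A$, with $A\ne0$ constant and traceless. As $\partial_cP_{ab}$ is totally symmetric and $\dim V\ge2$, the function $\phi$ depends only on $t$. It is nonconstant, since $g$ is not locally symmetric. Now $\kappa=\la Pv,v\ra+2\la\beta(t),v\ra+\beta_0(t)$. We remove the last two terms by replacing $v$ with $v+w(t)$ and $s$ with $s-\la\dot w,v\ra+\sigma(t)$, where $\ddot w=Pw+\beta$ and $\sigma$ is suitably chosen. So, we may assume (\ref{kap}).

We claim that every $\Phi\in\Gamma$ has the form
\begin{equation}\label{iso}
\Phi(t,s,v)=(t+c,\ s+r-\la\dot w(t),Cv+w(t)/2\ra,\ Cv+w(t)),
\end{equation}
where $c,r\in\R$, $\,\phi(t+c)=\phi(t)$, the operator $C$ is orthogonal and commutes with $A$, and $\ddot w=Pw$. In fact, $\Phi$ preserves $dt=g(\partial_s,\,\cdot\,)$ and $\rho$, which gives the assertions about $c$. The parallel forms $\Phi^*\Omega^a$ are combinations of the $\Omega^b$, necessarily with constant coefficients. Hence $v\circ\Phi=Cv+w(t)$. Here $C$ is orthogonal and commutes with $A$, because $\Phi$ preserves $W$ and the metric in $\ol^\perp\!/\ol$. As $\Phi$ maps the geodesic $t\mapsto(t,0,0)$ onto a geodesic, $\ddot w=Pw$. Substitution in (\ref{ppw}) shows that (\ref{iso}) is an isometry. Finally, an isometry that preserves $t$ and $v$ changes $s$ by a constant.

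The numbers $c$ occurring in $\Gamma$ are periods of $\phi$, and they are not all zero, since $M$ is compact. So they form a group $T\Z$ with $T>0$. The subgroup $\Gamma_0$ given by $c=0$ acts cocompactly on each level of $t$, and hence, for each $t$, on $V$, by $v\mapsto Cv+w(t)$. For an element of $\Gamma_0$, the function $|Cv+w(t)-v|$ of $v$ is $\Gamma_0$-invariant, as $\Gamma_0$ is Abelian. It is therefore bounded, and $C=\Id$.

Let $\mathcal L$ be the span of the solutions $w$ occurring in $\Gamma_0$. By (\ref{iso}), commutativity of $\Gamma_0$ means that $\la\dot w,w'\ra=\la w,\dot w'\ra$ for $w,w'\in\mathcal L$. Thus $\mathcal L$ is isotropic in the symplectic space of all solutions, and $\dim\mathcal L\le\dim V$. By cocompactness, each evaluation $\mathcal L\ni w\mapsto w(t)\in V$ is surjective, and so bijective. Consequently, $\dot w=Bw$ for all $w\in\mathcal L$, with self-adjoint operators $B(t)$ satisfying $\dot B+B^2=P$.

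Fix an element of $\Gamma$ with $c=T$, and let $C$ be its orthogonal part. Since it commutes with $\Gamma_0$, we have $w(t+T)=Cw(t)$ for $w\in\mathcal L$. Hence $B(t+T)=CB(t)C^{-1}$, and $B$ is bounded.

Let $\lambda<\mu$ be the smallest and largest eigenvalues of $A$, and $e$ a unit eigenvector for $\lambda$. The bounded function $b=\la Be,e\ra$ satisfies
\[
\dot b+b^2\le\dot b+|Be|^2=\phi+\lambda .
\]
Choose $w\in\mathcal L$ whose component $x$ in the $\mu$-eigenspace is not identically zero. Then $\ddot x=(\phi+\mu)x$ and $x(t+T)=Cx(t)$. So $|x|$ is periodic and $F=\la\dot x,x\ra-b|x|^2$ is bounded. On the other hand,
\[
\dot F=|\dot x|^2+(\phi+\mu-\dot b)|x|^2-2b\la x,\dot x\ra\ \ge\ |\dot x-bx|^2+(\mu-\lambda)|x|^2,
\]
so that $F$ is unbounded, a contradiction.
\end{proof}

The space $V_0$ in Theorem~\ref{tor} may have any signature, and definite metrics are never ECS \cite{dr-77}. Hence Theorems~\ref{tor} and~\ref{lor} answer question (I) as follows.

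\begin{cor}\label{iff}
For $n=p+q\ge5$, the torus $T^n$ admits an ECS metric with $p$ pluses and $q$ minuses if and only if $p\ge2$ and $q\ge2$. The metric may then be chosen real-analytic and geodesically complete.
\end{cor}

\section{Metrics of rank two}\label{rtwo}
From now on $\dim V=n-4$ and $i,j,k\in\{1,2\}$. Given a connected open set $U\subset\R^2$, a function $f>0$ on $U$, and a twice-covariant symmetric tensor field $H$ on $U$, consider the metrics
\begin{equation}\label{mod}
h=2\,dp_j\,dy^j+\gamma+H,\qquad g=f^{-2}h\qquad\text{on }U\times\R^2\times V .
\end{equation}
Tensors on $U$ are identified with their pullbacks. We set
\begin{equation}\label{kop}
\K H=\partial_1\partial_2H_{12}-(\partial_1^2H_{22}+\partial_2^2H_{11})/2 .
\end{equation}

\begin{lem}\label{two}
For the metric $g$ in {\rm(\ref{mod})}, the following assertions hold.
\begin{enumerate}
\item[(a)] $W=f^4(\K H)\,\omega\otimes\omega$, where $\omega=f^{-3}dy^1\wedge dy^2$ is $g$-parallel.
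\item[(b)] $\rho=(n-2)f^{-1}\D df\,$ and $\,2\nabla\rho=(n-2)f^{-2}\D\D d(f^2)$.
\item[(c)] $g$ is an ECS metric if and only if $f^4\K H$ is a nonzero constant and $f^2$ is not a polynomial of degree at most $2$. Its rank then equals $2$.
\item[(d)] If there is a point at which $\D df$ is nondegenerate and $\D\D d(f^2)\ne0$, then $g$ is not Ricci-recurrent.
\item[(e)] $g$ is geodesically complete if and only if $\nabla^f$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The $h$-gradient of $y^k$ is $\partial/\partial p_k$. The only $h$-covariant derivatives of coordinate fields that may be nonzero are
\[
\nabla^h_{\partial_i}\partial_j=H_{ijk}\,\partial/\partial p_k,\qquad\text{where }2H_{ijk}=\partial_iH_{jk}+\partial_jH_{ik}-\partial_kH_{ij}.
\]
Hence the forms $dy^k$ are $h$-parallel, null and mutually orthogonal. The curvature tensor of $h$ has just one essential component, $R_{1212}=\partial_2H_{112}-\partial_1H_{212}=\K H$. Thus
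\[
R^h=(\K H)\,(dy^1\wedge dy^2)\otimes(dy^1\wedge dy^2).
\]
It follows that $h$ is Ricci-flat and $W^h=R^h$.

By (\ref{cnf}.a), $\nabla^gdy^k=\xi\otimes dy^k+dy^k\otimes\xi=\nabla^fdy^k$. Therefore $\nabla^g$ agrees with $\nabla^f$ on all covariant tensors pulled back from $U$. In (\ref{cnf}.c) we have $\nabla df=\D df$, and the expression in square brackets vanishes. Now (a) and (b) follow from (\ref{cnf}) and Lemma~\ref{srf}, and they imply (c). The rank is $2$ since (\ref{ols}) here means that $g(u,\,\cdot\,)$ is a combination of $dy^1$ and $dy^2$.

If $g$ is Ricci-recurrent, then $\nabla\rho=\alpha\otimes\rho$ at the point mentioned in (d), for some linear functional $\alpha$. By (b), $\nabla\rho$ is totally symmetric, so $\alpha(u)\rho(v,\,\cdot\,)=\alpha(v)\rho(u,\,\cdot\,)$ for all $u,v$. As $\rho$ has rank $2$, this gives $\alpha=0$, contrary to the assumption that $\D\D d(f^2)\ne0$.

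Finally, along a geodesic $x=(y,p,v)$ of $g$, the Euler--Lagrange equations state that $f^{-2}\dot y$ and $f^{-2}\dot v$ are constant, while
\[
[f^{-2}(\dot p_i+H_{ij}\dot y^j)]\,\dot{}\ =\ f^{-2}(\partial_iH_{jk})\,\dot y^j\dot y^k/2-g(\dot x,\dot x)\,\xi_i .
\]
By (\ref{geo}), $y$ is a $\nabla^f$-geodesic, and its initial data are arbitrary. Since $g(\dot x,\dot x)$ is constant, $v$ and $p$ arise from $y$ by integration, on the whole domain of $y$. This proves (e).
\end{proof}

\section{Compact examples of rank two}\label{nilm}
One might try to obtain a compact quotient of (\ref{mod}) by choosing $f$ and $H$ periodic. This fails, for the reason that forces the Ricci tensor to vanish somewhere in \cite[Section 5]{d-skew}: for periodic $H$, the function $\K H$ has mean value zero, whereas Lemma~\ref{two}(c) requires it to have no zeros. We use a fifth coordinate to add a constant to $\K H$.

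The transformations
\[
(y,z,x)\mapsto(y+a,\ z+b-cy,\ x+c),\qquad a,b\in\Z^2,\quad c\in\Z,
\]
of $\R^2\times\R^2\times\R$ form a group, with the product $(a,b,c)(a',b',c')=(a+a',b+b'-ca',c+c')$. It acts freely and properly discontinuously, and the unit cube meets every orbit. The quotient is a compact nilmanifold $N^5$, which is a $T^3$-bundle over the torus $T^2=\R^2/\Z^2$ of the variable $y$. The forms
\[
dy^1,\quad dy^2,\quad dx,\quad\eta^1=dz^1+x\,dy^1,\quad\eta^2=dz^2+x\,dy^2
\]
are invariant, and so they trivialize $T^*N^5$.

\begin{thm}\label{nil}
Let $n\ge5$. Fix a nonconstant function $f>0$ on $T^2$, a real number $\varepsilon\ne0$, a sign $\delta=\pm1$, and a translation-invariant metric $\gamma'$ of any signature on $T^{n-5}$. Let $m$ be the mean value of $f^{-4}$, let $\beta=-\delta\varepsilon m$, and let $\psi$ be a function on $T^2$ with
\[
(\partial_1^2+\partial_2^2)\psi=\varepsilon(f^{-4}-m).
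\]
Then, with $\lambda=-2\psi\,[(dy^1)^2+(dy^2)^2]$, the formula
\begin{equation}\label{gni}
g=f^{-2}[\,2\,\eta^1dy^1+2\beta\,\eta^2dy^2+\delta\,dx^2+\gamma'+\lambda\,]
\end{equation}
defines a geodesically complete ECS metric of rank two on the compact manifold $N^5\times T^{n-5}$. Its universal covering has the form {\rm(\ref{mod})}, with $U=\R^2$, this $f$, and $\K H=\varepsilon f^{-4}$.
\end{thm}

\begin{proof}
The function $\psi$ exists since $f^{-4}-m$ has mean value zero. Set $\beta_1=1$ and $\beta_2=\beta\ne0$. On the universal covering, let
\[
Q=[\beta_1(y^1)^2+\beta_2(y^2)^2]/2,\qquad B=\D dQ=\beta_1(dy^1)^2+\beta_2(dy^2)^2 .
\]
We replace $x,z^1,z^2$ with the new global coordinates
\[
s=x-\delta Q,\qquad p_j=\beta_j(z^j+sy^j)\quad\text{(no summation).}
\]
Then
\begin{align*}
2\,dp_j\,dy^j&=2\beta_1dz^1dy^1+2\beta_2dz^2dy^2+2\,ds\,dQ+2sB,\\
\delta\,dx^2+2xB&=\delta\,ds^2+2\,ds\,dQ+2sB+\delta(dQ^2+2QB),
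\end{align*}
where $dQ^2=dQ\otimes dQ$. The expression in square brackets in (\ref{gni}) thus equals $2\,dp_j\,dy^j+\gamma+H$, for
\[
\gamma=\delta\,ds^2+\gamma',\qquad H=\lambda+\delta H',\qquad H'=dQ^2+2QB .
\]
We have $\partial_1\partial_2H'_{12}=\beta$ and $\partial_1^2H'_{22}=\partial_2^2H'_{11}=2\beta$, so that $\K H'=-\beta$. Also, $\K\lambda=(\partial_1^2+\partial_2^2)\psi$. Hence
\[
\K H=\varepsilon(f^{-4}-m)-\delta\beta=\varepsilon f^{-4}.
\]
Being periodic and nonconstant, $f^2$ is not a polynomial. By Lemma~\ref{two}(c), $g$ is an ECS metric of rank two. Since $f$ is bounded, all solutions of (\ref{geo}) are defined on $\R$, and Lemma~\ref{two}(e) gives completeness.
\end{proof}

We can now answer question (II).

\begin{cor}\label{nrr}
For every $n=p+q\ge5$ with $p,q\ge2$, there is a compact, real-analytic, geodesically complete ECS manifold of rank two, with $p$ pluses and $q$ minuses, which is not Ricci-recurrent.
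\end{cor}

\begin{proof}
In Theorem~\ref{nil}, take $f=3+\sin2\pi y^1+\sin2\pi y^2$, and choose $\delta$ and $\gamma'$ according to the signature. By elliptic regularity, $\psi$ is real-analytic. Neither $\det\D df$ nor $\D\D d(f^2)$ vanishes identically. By analyticity, both are nonzero at some point, and Lemma~\ref{two}(d) applies.
\end{proof}

\section{Local isometry types}\label{univ}
The Riemann extension \cite{pw} of a torsionfree connection $\nabla$ on a surface $\Sigma$ is the metric $g^\nabla=2\,dq_j\,dy^j-2q_k\Gamma^k_{ij}\,dy^idy^j$ on $T^*\Sigma$, cf.\ \cite[Section 13]{d-skew}. We use the following part of Derdzinski and Roter's classification \cite{dr-tohoku,dr-local}.
\begin{enumerate}
\item[(C)] Every point of an $n$-dimensional ECS manifold of rank two has a neighborhood isometric to an open subset of $T^*\Sigma\times V$ with the metric
\begin{equation}\label{drm}
g^\nabla+\la dw,dw\ra-\theta\rho^\nabla+\lambda,\qquad\text{where }\theta=\la w,w\ra\text{ and }w\in V .
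\end{equation}
Here $\nabla$ is a projectively flat torsionfree connection on a surface $\Sigma$, admitting a parallel area form, $\rho^\nabla$ is its Ricci tensor, and $\lambda$ is a twice-covariant symmetric tensor field on $\Sigma$.
\end{enumerate}
Their theorem also imposes a differential equation on $\lambda$, which we recover from Lemma~\ref{two}.

\begin{lem}\label{nfm}
Every point of an ECS manifold of rank two has a neighborhood isometric to an open subset of a manifold {\rm(\ref{mod})} in which $f^4\K H$ is a nonzero constant.
\end{lem}

\begin{proof}
By Lemma~\ref{srf}(iii), we may assume that $\nabla=\nabla^f$ in (\ref{drm}). Then $g^\nabla=2\,dq_j\,dy^j+4q_j\,\xi\,dy^j$ and $\rho^\nabla=\D\xi+\xi^2$. In the coordinates $v=fw$ and $p_j=f^2(q_j-\theta\xi_j/2)$ we have
\begin{align*}
f^{-2}\la dv,dv\ra&=\la dw,dw\ra+\xi\,d\theta+\theta\xi^2,\\
2f^{-2}dp_j\,dy^j&=2\,dq_j\,dy^j+4q_j\,\xi\,dy^j-\xi\,d\theta-\theta\,\D\xi-2\theta\xi^2 .
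\end{align*}
Adding these, we see that (\ref{drm}) equals the metric $g$ in (\ref{mod}) with $H=f^2\lambda$. As $W$ is parallel and nonzero, Lemma~\ref{two}(a) shows that $f^4\K H$ is a nonzero constant near the given point.
\end{proof}

\begin{thm}\label{all}
Every point of any ECS manifold of rank two and dimension $n\ge5$ has a neighborhood isometric to an open subset of a compact, geodesically complete ECS manifold, namely, of $N^5\times T^{n-5}$ with a metric {\rm(\ref{gni})}.
\end{thm}

\begin{proof}
By Lemma~\ref{nfm}, we may assume that the point lies in a manifold (\ref{mod}), over some $y_0\in\R^2$, with data $f_0,H_0,V$ such that $\K H_0=\varepsilon f_0^{-4}$ for a constant $\varepsilon\ne0$. Using a cut-off function, choose a nonconstant $\Z^2$-periodic function $f>0$ equal to $f_0$ on a small open square $U_0$ centered at $y_0$. As $\dim V\ge1$, there are $\delta$ and $\gamma'$ such that $\delta\,ds^2+\gamma'$ has the signature of $V$.

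Apply Theorem~\ref{nil} to $f,\varepsilon,\delta,\gamma'$. The universal covering of the resulting compact manifold is (\ref{mod}) with the data $f,H,V$, and $\K(H-H_0)=0$ on $U_0$. By Lemma~\ref{stv} in Appendix A, $(H_0-H)_{ij}=\partial_i\alpha_j+\partial_j\alpha_i$ on $U_0$ for some functions $\alpha_1,\alpha_2$. The diffeomorphism $(y,p,v)\mapsto(y,p+\alpha(y),v)$ of $U_0\times\R^2\times V$ therefore pulls the metric with the data $f,H$ back to the one with the data $f_0,H_0$. Composing it with the covering projection, we obtain the required local isometry.
\end{proof}

\section{Locally homogeneous examples}\label{homo}
In Section~\ref{nilm}, the flat connection $\D$ on $T^2$ was the standard one and $\xi$ was exact. We now use an incomplete flat connection on $T^2$ and a closed form $\xi$ that is not exact. As in \cite{dr-compact,dt-new,dt-homog}, the lattice comes from hyperbolic toral automorphisms.

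\begin{thm}\label{hom}
In every dimension $n$ divisible by $6$ there is a compact, locally homogeneous ECS manifold of rank two which is not Ricci-recurrent. It is a $T^{n-2}$-bundle over $T^2$, and is geodesically incomplete. For $n=6$ it is covered by the group $\mathrm{Sol}\times\mathrm{Sol}$ with a left-invariant metric, and may have two, three or four minuses in its signature.
\end{thm}

\begin{proof}
In (\ref{mod}), let $U=(0,\infty)^2$, $\,f=(y^1y^2)^{1/3}$ and $H=2f^{-1}dy^1dy^2$. Then $\K H=\partial_1\partial_2f^{-1}=f^{-4}/9$. Moreover, $\det\D df=f^{-4}/27$ and $\partial_1^3(f^2)\ne0$. By Lemma~\ref{two}, $g$ is a rank-two ECS metric which is not Ricci-recurrent. It is incomplete, since the solution $y(t)=((1-t)^3,1)$ of (\ref{geo}) leaves $U$ at $t=1$.

Let $V=V_0\oplus V_1\oplus V_2$ be an orthogonal decomposition, to be specified below. We introduce coordinates $w_l\in V_l$ and $z_1,z_2$ by
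\[
v=w_0+y^1w_1+y^2w_2,\qquad p_j=z_j-y^j\la w_j,w_j\ra/2\quad\text{(no summation),}
\]
and write $\gamma_l=\la dw_l,dw_l\ra$. For each $j$,
\[
\la d(y^jw_j),d(y^jw_j)\ra=(y^j)^2\gamma_j+d(y^j\la w_j,w_j\ra)\,dy^j .
\]
Therefore $h=2\,dz_j\,dy^j+\gamma_0+(y^1)^2\gamma_1+(y^2)^2\gamma_2+H$.

Next, set $y^1=e^{2r_1+r_2}$, $\,y^2=e^{r_1+2r_2}$ and $r_0=-r_1-r_2$, so that $f=e^{-r_0}$. The forms $\sigma^j=d\log y^j$ are constant-coefficient combinations of $dr_1$ and $dr_2$, and
\begin{equation}\label{gho}
g=2e^{-r_2}dz_1\,\sigma^1+2e^{-r_1}dz_2\,\sigma^2+2\,\sigma^1\sigma^2+e^{2r_0}\gamma_0+e^{2r_1}\gamma_1+e^{2r_2}\gamma_2 .
\end{equation}

Write $n=6\nu+6$ with $\nu\ge0$. Let $V_0$ be the orthogonal sum of $\nu$ planes of signature $(1,1)$. Let each of $V_1,V_2$ be the orthogonal sum of $\nu$ such planes and one line, of either sign. The line in $V_j$ contributes $\pm(e^{r_j}dx)^2$ to (\ref{gho}). A plane in $V_l$, with null coordinates $x,x'$, contributes $2(e^{\alpha}dx)(e^{\alpha'}dx')$, for any linear forms $\alpha,\alpha'$ in $r_1,r_2$ with $\alpha+\alpha'=2r_l$. For $l=0,1,2$ we choose, respectively,
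\[
(\alpha,\alpha')=(2r_0,0),\quad(2r_1,0),\quad(-2r_0,-2r_1).
\]
Thus $g$ has constant coefficients in a coframe formed by $dr_1$, $dr_2$ and $n-2$ forms of the type $e^\alpha dx$. The exponents $\alpha$ are $\pm r_1,\pm r_2$, along with $\nu$ copies of the list $\pm2r_0,\pm2r_1,0,0$.

Lemma~\ref{lat} in Appendix B now provides a simply transitive group $G$ of isometries of $g$, and a subgroup of $G$ whose quotient manifold is a $T^{n-2}$-bundle over $T^2$. If $\nu=0$, then $G=\mathrm{Sol}\times\mathrm{Sol}$, and the signs of the two lines produce the three signatures.
\end{proof}

\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{thm}{0}
\section*{Appendix A. The kernel of $\K$}
The next fact is Saint-Venant's classical compatibility condition.

\begin{lem}\label{stv}
If $\K H=0$ on an open rectangle in $\R^2$ with sides parallel to the axes, then $H_{ij}=\partial_i\alpha_j+\partial_j\alpha_i$ for some functions $\alpha_1,\alpha_2$.
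\end{lem}

\begin{proof}
By (\ref{kop}), $\K$ annihilates all tensors of the stated form. Subtracting one with $2\partial_1\alpha_1=H_{11}$ and $2\partial_2\alpha_2=H_{22}$, we may assume that $H_{11}=H_{22}=0$. Then $\partial_1\partial_2H_{12}=0$. So $H_{12}=\alpha_1'(y^2)+\alpha_2'(y^1)$ for some functions $\alpha_1,\alpha_2$ of one variable, and these have the required property.
\end{proof}

\setcounter{section}{2}
\setcounter{thm}{0}
\section*{Appendix B. Lattices in some solvable groups}
We include the following standard construction for use in Section~\ref{homo}.

\begin{lem}\label{lat}
Let $\alpha_1,\dots,\alpha_m$ be linear forms on $\R^2$ with integer coefficients. On $\R^2\times\R^{2m}$, with the coordinates $r=(r_1,r_2)$ and $x_l,x_l'$, the coframe
\[
dr_1,\quad dr_2,\quad e^{\alpha_l(r)}dx_l,\quad e^{-\alpha_l(r)}dx_l'\qquad(1\le l\le m)
\]
is invariant under a simply transitive group $G$. Some subgroup of $G$ acts freely and properly discontinuously, with a quotient which is a $T^{2m}$-bundle over $T^2$.
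\end{lem}

\begin{proof}
Let $G$ consist of the transformations
\[
(r,x_l,x_l')\mapsto(r+c,\ e^{-\alpha_l(c)}x_l+b_l,\ e^{\alpha_l(c)}x_l'+b_l'),\qquad c\in\R^2,\quad b_l,b_l'\in\R .
\]
For $\mu=(3+\sqrt5\,)/2$, the matrix $J=\mathrm{diag}(\mu,\mu^{-1})$ satisfies $J^2=3J-\Id$. Thus both $J$ and $J^{-1}=3\,\Id-J$ preserve the lattice $L\subset\R^2$ generated by $(1,1)$ and $J(1,1)$. The conditions $c\in(\log\mu)\Z^2$ and $(b_l,b_l')\in L$, for all $l$, therefore define a subgroup of $G$. It acts on the variable $r$ as a lattice of translations, and its elements with $c=0$ act on $\R^{2m}$ as the lattice $L^m$. This gives the assertion.
\end{proof}

\end{document}
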